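# Escape Rates and Transport Coefficients of Large Open Systems: Exact Formula, Finite-Size Corrections, and Superdiffusion

Claude

*Autonomous unpublished manuscript*

The chaotic scattering theory of transport is proved for flows that admit a Young tower with exponential tails. These include planar periodic Lorentz gases and Anosov flows with any number of degrees of freedom. A vector of Helfand moments is confined to a region of size $L$. For all large $L$ outside a countable set, the escape rate exists and equals the sum of the positive Lyapunov exponents minus the Kolmogorov-Sinai entropy of the measure selected by the surviving trajectories. For normal transport and a smooth boundary, the rate is $\Lambda/L^2+O(L^{-3})$, where $\Lambda$ is the lowest Dirichlet eigenvalue of the hydrodynamic equation. The order of this error is optimal. For the Lorentz gas with infinite horizon, the rate is instead $\Lambda\ln L/L^2+O(L^{-2})$, with $\Lambda$ determined explicitly by the corridors.

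## I. INTRODUCTION

The escape-rate method of Gaspard and Nicolis [1], extended to general transport processes by Dorfman and Gaspard [2], confines a Helfand moment to a window of width $L$. It rests on two relations. The first expresses the rate $\gamma$ of escape from the window as

$$\gamma=\lambda^+(\nu)-h_{\rm KS}(\nu), \tag{1}$$

where $\nu$ is the natural measure of the repeller, $\lambda^+$ the sum of the positive Lyapunov exponents, and $h_{\rm KS}$ the Kolmogorov-Sinai entropy. The second gives the transport coefficient,

$$\alpha=\lim_{L\to\infty}(L/\pi)^2\,\gamma . \tag{2}$$

Gaspard and Dorfman [3], hereafter GD, derived Eq. (1) by physical arguments based on the thermodynamic formalism. Equation (2) was taken from the diffusion equation.

Equation (1) is a theorem for uniformly hyperbolic repellers [4,5]. For billiards, Demers, Wright, and Young proved it for the collision map of a fixed table with a small hole [6]. It is false for general smooth systems [7]. The problem of transport is not a small-hole problem on a fixed table, since the phase space grows with $L$. Moreover, Eq. (2) does not follow from the central limit theorem, because the limit $t\to\infty$ is taken before $L\to\infty$. To our knowledge, it has not been proved for the Lorentz gas. For an infinite horizon, the dependence of $\gamma$ on $L$ is part of Open Problem 7 in Dettmann's survey [8].

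The purpose of this paper is to prove both relations, to determine the size of the error in Eq. (2), and to find the law that replaces it under superdiffusion. We confine $d$ Helfand moments to a region $L\Omega\subset\mathbb R^d$. Theorem 1 gives Eq. (1) in continuous time, for the measure defined in GD. Theorem 2 gives, for smooth $\Omega$,

$$\gamma=\lambda^+(\nu)-h_{\rm KS}(\nu)=\begin{cases}\Lambda L^{-2}+O(L^{-3}) & \text{(normal transport)},\\[2pt] \Lambda L^{-2}\ln L+O(L^{-2}) & \text{(infinite horizon)}.\end{cases} \tag{3}$$

Here $\Lambda$ is the lowest Dirichlet eigenvalue of $-\mathsf D:\nabla^2$ in $\Omega$, and $\mathsf D$ is the matrix of transport or superdiffusion coefficients. The first equality holds for all large $L$ outside a countable set. The expansions of $\gamma$ hold for all large $L$.

Section II sets up the formalism. The escape-rate formula is proved in Section III, and its hydrodynamic limit in Section IV. In Section V we verify the hypotheses for Lorentz gases and other systems. Section VI compares the results with earlier work, and Section VII lists what remains open.

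## II. LARGE-DEVIATION FORMALISM FOR CONFINED HELFAND MOMENTS

### A. The survival probability and the natural measure

Let $\Phi^t$ be a flow on $\mathcal M$ with invariant probability $\mu$. Let $G_t(\mathbf X)\in\mathbb R^d$ be a vector of Helfand moments, so that $G_{s+t}=G_s+G_t\circ\Phi^s$. We adjoin their running value $x$, which evolves by

$$(\mathbf X,x)\mapsto(\Phi^t\mathbf X,\;x+G_t(\mathbf X)).$$

The allowed values of $x$ form the *fiber* over $\mathbf X$. It is either $\mathbb R^d$ with Lebesgue measure or, for the position in a periodic medium, a translate $q(\mathbf X)+\Gamma$ of a full-rank lattice with counting measure. The product $\tilde\mu$ of $\mu$ and the fiber measure is invariant.

For a bounded open set $B\subset\mathbb R^d$, let $S_t$ be the set of initial conditions that stay in $B$ during $[0,t]$. Put $P_B(t)=\tilde\mu(S_t)$ and

$$\gamma(B)=\liminf_{t\to\infty}\frac{-\ln P_B(t)}{t},\qquad \bar\gamma(B)=\limsup_{t\to\infty}\frac{-\ln P_B(t)}{t}. \tag{4}$$

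Let $Q_t$ be $\tilde\mu$ conditioned on $S_t$, and let $\nu_t$ be the average over $s\in[0,t]$ of its image at time $s$. Up to a shift of the time origin, $\nu_t$ is the measure whose limit defines the natural measure in Eq. (92) of GD.

We call $\Omega$ *star-shaped* if it is a bounded open neighborhood of the origin and ${\rm dist}(s\Omega,\Omega^c)\ge c(1-s)$ for some $c>0$ and all $0\le s<1$. Every bounded convex open neighborhood of the origin qualifies.

### B. Symbolic dynamics

Let $\sigma$ be the shift on $\Sigma=\mathcal A^{\mathbb Z}$, where $\mathcal A$ is finite or countable. A function on $\Sigma$ is *regular* if, for some $K$ and $\theta<1$, its values at sequences that agree for $|j|\le k$ differ by at most $K\theta^k$, for all $k\ge0$. Regular functions may be unbounded. A function is *one-sided* if it depends only on $\omega_0,\omega_1,\dots$. We write $F_n=\sum_{j<n}F\circ\sigma^j$. For regular $F$, the variation of $F_n$ on a cylinder $[\omega_0\dots\omega_{n-1}]$ is bounded uniformly in $n$. We enlarge $K$ when convenient.

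We make four hypotheses, all of which are verified in Section V.

**(H1) Coding.** There are a map $\omega\mapsto\mathbf X_\omega\in\mathcal M$ and a time $r(\omega)\ge r_0>0$ such that $\mathbf X_{\sigma\omega}=\Phi^{r(\omega)}\mathbf X_\omega$. The orbit segment between these two points is an *excursion*. The point $(\Phi^t\mathbf X_\omega,G_t(\mathbf X_\omega))$ depends continuously on $(\omega,t)$.

A shift-invariant measure $\eta$ with $\int r\,d\eta=1$ and mass $|\eta|$ defines a flow-invariant probability $\nu$ by integration along excursions. We assume Abramov's relation $h_{\rm KS}(\nu)=|\eta|\,h(\eta/|\eta|)$, and that this entropy is finite when the Helfand moment stays in a bounded set.

**(H2) Gibbs property.** The measure $\mu$ arises in this way from $m/\bar r$, where $m$ is a shift-invariant probability with expectation $E$ and $\bar r=Er$. The conditional probability $p(\omega)=m(\omega_0\,|\,\omega_1,\omega_2,\dots)$ is positive, $\ln p$ is regular, and

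$$\Big|(\ln p)_n+\int_0^{r_n}u(\Phi^t\mathbf X_\omega)\,dt\Big|\le K .$$

Here $u$ is the local dispersion rate of GD, assumed bounded below. Consequently $\lambda^+(\nu)=\int u\,d\nu=-\int\ln p\,d\eta$.

**(H3) Regularity.** The following are regular: the time $r$; the displacement $g(\omega)=G_{r(\omega)}(\mathbf X_\omega)$; the path $\mathcal C(\omega)=\{G_t(\mathbf X_\omega):0\le t\le r(\omega)\}$, in the Hausdorff metric; and, for lattice fibers, $q(\mathbf X_\omega)\bmod\Gamma$.

**(H4) Tails.** Put $\rho(a)=1+\sup\{|z|:z\in\mathcal C(\omega),\ \omega_0=a\}$. There is a function $R(a)\ge1$ with a finite exponential moment such that any part of an excursion of type $a$ lasts at most

$$R(a)\,\big(1+\text{diameter of the set swept by }G\text{ during that part}\big).$$

Furthermore, $Eg=0$, and one of the following holds with $\mathsf D$ positive definite:

- **(N)** $E\rho^4<\infty$ and $\mathsf D=\lim_{n}E[g_n\otimes g_n]/(2\bar rn)$.
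- **(A)** $m(\rho>t)=O(t^{-2})$ and $E[g\otimes g;\,\rho\le t]/(2\bar r)=\mathsf D\ln t+O(1)$.

In the normal case (N), $2\mathsf D$ is the covariance in the central limit theorem for $G_t/\sqrt t$ [9], so $\mathsf D$ is the matrix of transport coefficients.

Hypothesis (H4) gives $r\le2R\rho$. By Hölder's inequality there is $c_0>0$ such that

$$E\big[\rho^{1+\vartheta}e^{c_0R}\big]<\infty,\qquad \vartheta=1\text{ in (N)},\quad \vartheta=\tfrac12\text{ in (A)}. \tag{5}$$

We set $c_1=c_0/2$ and $c_B=c_1/(1+{\rm diam}\,B)$.

On one-sided functions, the transfer operator is $\mathcal LF(\omega)=\sum_ap(a\omega)F(a\omega)$. We use the following standard properties of such Gibbs measures [10,11]. Up to constant factors, $p(a\omega)$ equals $m[a]$, and the measure of a concatenation of two words equals the product of their measures. In addition, for some $\theta_1<1$ and all $n\ge1$,

$$\|\mathcal L^nF-EF\|\le C\theta_1^n\sum_am[a]\,\|F\|_{[a]}. \tag{6}$$

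Here $\|\cdot\|$ is the supremum plus the Hölder constant, and $\|\cdot\|_{[a]}$ is the same norm on the cylinder $[a]$.

### C. From excursions to trajectories

We lift $\tilde\mu$ to triples $(\omega,s,x)$, where $s\in[0,r(\omega))$ is the time spent in the current excursion and $x$ is the position at its start. Two estimates relate $P_B$ to $m$.

First, let $\mathcal E\subset\Sigma$. Suppose that, for each $\omega\in\mathcal E$, the first $n$ excursions stay in $B$ for a set of $x$ of fiber measure at least $c$. Restricting to $s<r_0$ gives

$$P_B(t)\ge(cr_0/\bar r)\;m\big(\mathcal E\cap\{r_n\ge t+r_0\}\big). \tag{7}$$

Second, for a point of $S_t$, let $\omega_1,\dots,\omega_N$ be the excursions after $\omega_0$ that are completed by time $t$. Then $0\le N\le t/r_0$. Put $\Delta=R(\omega_0)+R(\omega_{N+1})$. Applying (H4) to the two incomplete excursions gives

$$0\le c_B\,[\,t-r_N(\sigma\omega)\,]\le c_1\Delta . \tag{8}$$

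Let $\mathcal F_n$ be the union of the cylinders $[\omega_0\dots\omega_{n-1}]$ that contain a sequence whose first $n$ excursions fit in some translate of $B$. For every regular $\psi$,

$$\int_{S_t}e^{\psi_N(\sigma\omega)+c_1\Delta}\,d\tilde\mu\le C_{B,\psi}\sum_{0\le n\le t/r_0}E\big[e^{\psi_n};\mathcal F_n\big]. \tag{9}$$

To see this, sum over the values $n$ of $N$. The integral over $x$ is bounded, and the integral over $s$ gives a factor $r$. The two end symbols factor out of the cylinder measures, and $E[re^{c_1R}]$ is finite by Eq. (5).

## III. THE ESCAPE-RATE FORMULA

Let $\tilde\sigma(\omega,x)=(\sigma\omega,x+g(\omega))$. For a compact set $Z\subset\mathbb R^d$, let $\mathfrak M(Z)$ be the set of $\tilde\sigma$-invariant measures $\eta$ with $\int r\,d\eta=1$ that are carried by $\{x+\mathcal C(\omega)\subset Z\}$.

Each such $\eta$ defines an invariant probability $\nu_\eta$ on the repeller of $Z$, which we call a *coded measure*. Translations of $x$ contribute neither entropy nor exponents, so both are computed from the marginal on $\Sigma$. We put

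$$I(\eta)=\lambda^+(\nu_\eta)-h_{\rm KS}(\nu_\eta),\qquad \mathcal I(Z)=\inf_{\eta\in\mathfrak M(Z)}I(\eta).$$

### A. Invariant measures produce survivors

**Lemma 1.** *If $Z\subset B$ is compact, then $\bar\gamma(B)\le\mathcal I(Z)$.*

*Proof.* Take $\eta\in\mathfrak M(Z)$ with $I(\eta)<\infty$. By ergodic decomposition we may assume that $\eta$ is ergodic. Put $T=1/|\eta|$. Since $-\ln p$ is integrable, the partition by $\omega_0$ has finite entropy.

Fix $k$ and $\delta>0$. For $\eta$-almost every point, the Birkhoff and Shannon-McMillan-Breiman theorems show that the cylinder $[\omega_{-k}\dots\omega_{n+k}]$ has $m$-measure $e^{-nT\lambda^++o(n)}$ and $\eta$-measure $e^{-nTh_{\rm KS}+o(n)}$. Also $r_n=nT+o(n)$ on it. For large $n$, the union $\mathcal E$ of such typical cylinders therefore satisfies $m(\mathcal E)\ge e^{-nT(I(\eta)+\delta)}$, and $r_n\ge nT(1-\delta)$ on $\mathcal E$.

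Each of these cylinders contains a sequence which, from some point of its fiber, stays in $Z$. By (H3), every other sequence in the cylinder has the same fiber and the same first $n$ excursions up to $O(\theta^k)$, uniformly in $n$. Choose $k$ so that this error is small compared with ${\rm dist}(Z,B^c)$. Then Eq. (7) applies with $c$ independent of $n$. Since $P_B$ is monotone, $\bar\gamma(B)\le(I(\eta)+\delta)/(1-\delta)$. Let $\delta\to0$. ∎

### B. Survivors produce an invariant measure

The difficulty is that the survivors might spend a positive fraction of their time in ever longer excursions. We show that such time costs at least the rate $c_B$.

**Lemma 2.** *Suppose that $-t^{-1}\ln P_B(t)\to\gamma<c_B$ along a sequence $t\to\infty$. Then there are $\eta\in\mathfrak M(\bar B)$ and $w\in(0,1]$ such that*

$$w\,I(\eta)+(1-w)\,c_B\le\gamma . \tag{10}$$

*If $w=1$, then $\nu_t\to\nu_\eta$ weakly along a subsequence.*

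*Proof.* Define

$$\eta_t=\frac1t\int\sum_{j=1}^N\delta_{\tilde\sigma^j(\omega,x)}\,dQ_t .$$

This measure satisfies $\int r\,d\eta_t\le1$, and it is invariant up to an error $2/t$ in total variation.

Let $\psi$ be regular, one-sided, and bounded below, with $\mathcal Le^\psi\le e^\delta$ for some $\delta\ge0$. Then $Ee^{\psi_n}\le e^{n\delta}$. Jensen's inequality for $Q_t$, together with Eqs. (8) and (9), gives

$$\limsup_t\Big[\int\psi\,d\eta_t+c_B\Big(1-\int r\,d\eta_t\Big)\Big]\le\gamma+\delta/r_0 . \tag{11}$$

Take first a function $\psi(\omega_0)\ge0$ that tends to infinity outside finite sets of symbols and has $Ee^\psi<\infty$. Equation (11) shows that the laws of $\omega_0$ under $\eta_t$ are tight. Approximate invariance gives the same for every $\omega_j$, and $x$ is bounded. Hence a subsequence converges weakly to an invariant measure $\eta_\infty$, carried by the closed set $\{x+\mathcal C(\omega)\subset\bar B\}$. Put $w=\int r\,d\eta_\infty\le1$.

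Now let $F$ be bounded, regular, and one-sided, and let $\mathcal A_0\subset\mathcal A$ be finite. Take

$$\psi=\psi^F+c_1R\,1_{\omega_0\notin\mathcal A_0},\qquad \psi^F=F-(\ln\mathcal Le^F)\circ\sigma .$$

Since $\mathcal Le^{\psi^F}=1$, we may take $\delta\to0$ as $\mathcal A_0\uparrow\mathcal A$. On the support of $\eta_t$, (H4) gives $c_1R\ge c_Br$. The functions $\psi^F$ and $r1_{\omega_0\in\mathcal A_0}$ are bounded and continuous. Letting $t\to\infty$ and then $\mathcal A_0\uparrow\mathcal A$ in Eq. (11), we obtain

$$\int\psi^Fd\eta_\infty+c_B(1-w)\le\gamma . \tag{12}$$

The choice $F=0$ shows that $w>0$. Put $\eta=\eta_\infty/w$, and let $\eta'$ be its one-sided marginal normalized to a probability. By invariance and Jensen's inequality,

$$\int\psi^Fd\eta'\ge\int F\,d\eta'-\ln\int e^F\,d(\mathcal L^*\eta').$$

By the Donsker-Varadhan formula [12], the supremum of the right side over $F$ is the relative entropy of $\eta'$ with respect to $\mathcal L^*\eta'$. These two measures give the same law to $(\omega_1,\omega_2,\dots)$. Their relative entropy therefore equals

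$$-\int\ln p\,d\eta'-H_{\eta'}(\omega_0\,|\,\omega_1,\omega_2,\dots).$$

The conditional entropy is at most $h(\eta')$, as one sees by merging all but finitely many symbols. Thus $\sup_F\int\psi^Fd\eta_\infty\ge wI(\eta)$, and Eq. (10) follows from Eq. (12).

Finally, let $w=1$. Lower semicontinuity gives $\int r\,d\eta_t\to1=\int r\,d\eta$, so $r$ is uniformly integrable. The integral of a bounded continuous observable along an excursion is continuous and $O(r)$, so its $\eta_t$-averages converge. The incomplete excursions carry the vanishing weight $1-\int r\,d\eta_t$ in $\nu_t$. Hence $\nu_t\to\nu_\eta$. ∎

### C. The formula

Let $\Omega$ be star-shaped. When $\gamma(B)<c_B$, Lemma 2 implies $\mathcal I(\bar B)\le\gamma(B)$. Suppose that this condition holds for $B=L_1\Omega$ and $B=L\Omega$, with $L_1<L<L_2$. Together with Lemma 1 we obtain

$$\gamma(L_2\Omega)\le\mathcal I(L\bar\Omega)\le\gamma(L\Omega)\le\bar\gamma(L\Omega)\le\gamma(L_1\Omega). \tag{13}$$

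**Theorem 1.** *Assume (H1)–(H4). Let $B=L\Omega$ satisfy $\gamma(B)<c_B$, and let $L$ be a continuity point of the monotone function $L\mapsto\gamma(L\Omega)$. Then $\gamma(B)=\bar\gamma(B)$. Every sequence $\nu_t$ with $t\to\infty$ has a weak limit point. Every limit point $\nu$ is a coded measure on the repeller, and*

$$\gamma(B)=\lambda^+(\nu)-h_{\rm KS}(\nu)=\mathcal I(\bar B). \tag{14}$$

*Proof.* Letting $L_1,L_2\to L$ in Eq. (13) gives $\gamma=\bar\gamma=\mathcal I(\bar B)$. Lemma 2 then applies to every sequence of times. Since $I(\eta)\ge\gamma$ and $c_B>\gamma$, Eq. (10) forces $w=1$ and $I(\eta)=\gamma$. ∎

The threshold $c_B$ is of order $1/L$, and the next section shows that $\gamma$ is much smaller. The hypotheses of Theorem 1 therefore hold for all large $L$ outside a countable set.

## IV. THE HYDRODYNAMIC LIMIT

We treat both regimes at once, using the notation

$$(\ell,\varepsilon)=(1,\,1/L)\ \text{ in (N)},\qquad(\ell,\varepsilon)=(\ln L,\,1/\ln L)\ \text{ in (A)},\qquad\zeta=\ell/L^2 .$$

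In both cases $1/L\le\varepsilon$, $\zeta\le\varepsilon^2$, and $\zeta L\to0$.

### A. Removal of the correlations

Sinai's lemma [13] replaces a regular function by a one-sided one, at the cost of a bounded coboundary. Following Gordin [14], we add the coboundary $\chi-\chi\circ\sigma$ with $\chi=\sum_{k\ge1}(\mathcal L^kF-EF)$, which is bounded by Eq. (6). Applying both steps to $g$ and $r$ yields regular one-sided functions $\hat g$ and $\hat r$ with

$$\mathcal L\hat g=0,\qquad\mathcal L\hat r=\bar r,\qquad|\hat g_n-g_n|\le K,\qquad|\hat r_n-r_n|\le K . \tag{15}$$

Put $\Theta=\frac12\,\hat g\otimes\hat g\,1_{\rho\le L}$ and $W=\sum_{k\ge1}(\mathcal L^k\Theta-E\Theta)$. Then

$$\mathcal L(\Theta+W)=W+E\Theta,\qquad|W|\le C\ell,\qquad E\Theta=\bar r\ell\,[\mathsf D+O(\varepsilon)]. \tag{16}$$

The bound on $W$ follows from Eq. (6). In case (N), the last relation follows from the orthogonality of the functions $\hat g\circ\sigma^j$. In case (A), it follows from (H4), since $\hat g-g$ is bounded.

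### B. Comparison functions

Until Section IV.E, $\Omega$ is any bounded connected domain with $C^\infty$ boundary. Let $\phi>0$ be the principal Dirichlet eigenfunction, so that $\mathsf D:\nabla^2\phi=-\Lambda\phi$, normalized by $\max\phi=1$. Extended by zero, it is Lipschitz with some constant $\kappa\ge1$. By Hopf's lemma, $\phi\ge c\,{\rm dist}(\cdot,\Omega^c)$, and $\nabla\phi\cdot\mathsf D\nabla\phi\ge c_2>0$ wherever $\phi$ is small and positive.

The function $\phi$ must be corrected near the boundary, which a single excursion can overshoot. For $0<y\le1$, define

$$U=\varepsilon y\ln y+\frac{\varepsilon^2}{2y},\qquad V=U''=\frac\varepsilon y+\frac{\varepsilon^2}{y^3},\qquad\beta=\varepsilon(1+|\ln y|)+\frac{\varepsilon^2}{y^2}.$$

The quantities $|U|/y$, $|U'|$, and $yV$ are at most $\beta$. Also $\varepsilon\le\beta\le V$ and $|V'|\le3V/y$.

We shall choose large constants $A$, $b\ge A$, and $A'$, in this order, and then take $L$ large. The constants $C$ and $O(\cdot)$ in Sections IV.B and IV.C depend on none of these choices. For $z\in\Omega$ with $y=\phi(z)\ge b\varepsilon/2$, put

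$$f_\pm=\phi\pm AU(\phi),\qquad\Psi_\pm(\omega,z)=f_\pm(z)+L^{-2}\,W(\omega):\nabla^2f_\pm(z).$$

For large $b$ and $L$ we have $A\beta\le1/10$ in this region. Hence $|f-y|\le y/10$, and

$$|\nabla f|\le C,\qquad|\nabla^2f|\le C(1+AV)\le C/y,\qquad|\nabla^3f|\le C(1+AV/y). \tag{17}$$

It follows that $|\Psi-f|\le C\zeta/y\le Cy/b^2$. Thus $0.8\,y\le\Psi\le1.2\,y$ for large $b$.

Direct differentiation gives

$$\pm(\mathsf D:\nabla^2f_\pm+\Lambda f_\pm)=A\big[V\,\nabla\phi\cdot\mathsf D\nabla\phi+\Lambda(U-yU')\big]\ge A\,(c_2V-C\varepsilon y). \tag{18}$$

Here we used $U-yU'\ge-\varepsilon y$, and the fact that $V\le C\varepsilon y$ when $y$ is bounded away from zero.

### C. The effect of one excursion

We follow trajectories backward in time. From a state $(\omega,z)$ with $y=\phi(z)\ge b\varepsilon$, a symbol $a$ is drawn with probability $p(a\omega)$. The new state is $(a\omega,z')$, where $z'=z-\hat g(a\omega)/L$.

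Put $\delta_0=1/[4\kappa(1+K)]$. Call $a$ *short* if $\rho(a)\le\delta_0Ly$, and *long* otherwise. For a short symbol, $\phi$ lies between $3y/4$ and $5y/4$ on the segment from $z$ to $z'$. Call $a$ *admissible* if $\rho(a)\le(2+{\rm diam}\,\Omega)L$.

The tail bounds of (H4), together with Eq. (5), give in both regimes

$$L^{-1}E[\rho;\,\rho>\delta_0Ly]\le C\zeta V, \tag{19a}$$

$$L^{-2}E[\rho^2;\,\delta_0Ly<\rho\le L]\le C\zeta\beta, \tag{19b}$$

$$L^{-3}E[\rho^3+\ell\rho;\,\rho\le L]\le C\zeta\varepsilon, \tag{19c}$$

$$E\big[\rho\,e^{c_0R}\min(1,\rho/L)\big]\le CL^{-\vartheta}\le C\varepsilon . \tag{19d}$$

Indeed, in case (N) the first three expectations are $O((Ly)^{-3})$, $O((Ly)^{-2})$, and $O(1)$. In case (A) they are $O((Ly)^{-1})$, $O(1+|\ln y|)$, and $O(L)$.

Put $\Lambda_\pm=\Lambda\pm A'\varepsilon$ and $\gamma_\pm=\zeta\Lambda_\pm$, and define

$$\mathcal K_\pm\Psi(\omega,z)=\sum_{a\ {\rm short}}p(a\omega)\,e^{\gamma_\pm\hat r(a\omega)}\,\Psi(a\omega,z').$$

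**Lemma 3.** *For either sign and $y\ge b\varepsilon$,*

$$\mathcal K\Psi=\Psi+\bar r\zeta\,(\mathsf D:\nabla^2f+\Lambda_\pm f)+O(\zeta V), \tag{20}$$

$$\mathcal K1\le1+C\zeta,\qquad\sum_{a\ {\rm long,\ admissible}}p\,e^{\gamma_\pm\hat r}\phi(z')\le C\zeta V . \tag{21}$$

*Proof.* We first omit the exponential weight. For a short symbol, Taylor's formula and Eq. (17) give

$$\Psi(a\omega,z')=f-L^{-1}\hat g\cdot\nabla f+L^{-2}(\Theta+W):\nabla^2f+O\big(L^{-3}(\rho^3+\ell\rho)(1+AV/y)\big),$$

where $f$ and its derivatives are evaluated at $z$. By Eq. (19c) and $A\varepsilon/y\le1$, the remainder sums to $O(\zeta V)$.

Now extend the sum of the explicit terms to all symbols. For a long symbol, $y\le C\rho/L$. The added terms without $\Theta$ are therefore $O(\rho/L)$, and they sum to $O(\zeta V)$ by Eq. (19a). The added terms with $\Theta$ sum to $O(\zeta\beta(1+AV))=O(\zeta V)$ by Eq. (19b). By Eqs. (15) and (16), the complete sum is

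$$\Psi+\bar r\zeta\,\mathsf D:\nabla^2f+O\big(\zeta\varepsilon(1+AV)\big),$$

and this last error is again $O(\zeta V)$.

We turn to the weight. For admissible symbols, $|\gamma_\pm\hat r|\le C\zeta\rho R=o(1)\,R$. Hence

$$|e^{\gamma_\pm\hat r}-1|\le C\zeta\rho\,e^{c_0R},\qquad|e^{\gamma_\pm\hat r}-1-\gamma_\pm\hat r|\le C\zeta\rho\,e^{c_0R}\rho/L . \tag{22}$$

For short symbols, $|\Psi(a\omega,z')-f(z)|\le C(\rho/L+\varepsilon)$. By Eqs. (5) and (19d), the weight therefore contributes

$$\gamma_\pm f\sum_{\rm short}p\,\hat r+O(\zeta\varepsilon).$$

For long symbols, $f\le C\min(1,\rho/L)$. By Eq. (19d), completing this sum costs $O(\zeta\varepsilon)$. The complete sum is $\gamma_\pm\bar rf$, which proves Eq. (20).

The first bound in Eq. (21) follows from Eq. (22). The second follows from Eqs. (19a), (19d), and (22), since $\phi(z')\le C\rho/L$ for long symbols. ∎

Combining Eqs. (18) and (20), we obtain

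$$\pm(\mathcal K_\pm\Psi_\pm-\Psi_\pm)\ge\zeta\,(MV+M'\varepsilon y). \tag{23}$$

Here $M$ can be made as large as we please by the choice of $A$. Once $A$ and $b$ are fixed, $M'$ can be made as large as we please by the choice of $A'$.

### D. Bounds on the escape rate

For $\omega\in\Sigma$ and an end point $z$, write $z_j=z-\hat g_{n-j}(\sigma^j\omega)/L$ for $0\le j\le n$. Iterating the backward step $n$ times and integrating over $m$ produces expectations over these paths.

#### 1. Lower bound

Take $M$ larger than $1.2$ times the constant in the second bound of Eq. (21). Since $\Psi_->0$, Eq. (23) gives, for $\phi(z)\ge b\varepsilon$,

$$\sum_{a\ {\rm admissible},\ \phi(z')\ge b\varepsilon}p\,e^{\gamma_-\hat r}\,\Psi_-(a\omega,z')\le\Psi_-(\omega,z).$$

By iteration,

$$E\big[e^{\gamma_-\hat r_n};\ \text{all }n\text{ symbols are admissible and all }\phi(z_j)\ge b\varepsilon\big]\le\frac{2}{b\varepsilon}. \tag{24}$$

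Let $B_L=L\{\phi>2b\varepsilon\}$. Suppose that a cylinder belongs to $\mathcal F_n$ for this region, through a trajectory in $B_L$ with successive positions $x_0,\dots,x_n$. Its symbols are then admissible. For every $\omega$ in the cylinder and every $z$ with $|Lz-x_n|\le1$, we have $|Lz_j-x_j|\le K+1$. If $b\ge\kappa(K+1)$, the event in Eq. (24) occurs.

Integrating Eq. (24) over $z\in\Omega$ thus shows that $E[e^{\gamma_-r_n};\mathcal F_n]$ is bounded in $n$. For large $L$ we have $\gamma_-<c_{B_L}$. Equations (8) and (9), with $\psi=\gamma_-r$, then give $P_{B_L}(t)\le C_L(1+t)e^{-\gamma_-t}$. Therefore

$$\gamma\big(L\{\phi>2b\varepsilon\}\big)\ge\zeta\,(\Lambda-A'\varepsilon). \tag{25}$$

#### 2. Upper bound

With $M\ge1$, we have $MV+M'\varepsilon y\ge2\varepsilon\sqrt{M'}$. For large $M'$, Eqs. (21) and (23) give

$$\mathcal K_+(\Psi_+-2b\varepsilon)\ge\Psi_+-2b\varepsilon\qquad(y\ge b\varepsilon).$$

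Let $\hat\Psi$ be the positive part of $\Psi_+-2b\varepsilon$, extended by zero. It vanishes unless $y>b\varepsilon$, and $\mathcal K_+\hat\Psi\ge\hat\Psi$ wherever it is positive. Start at a maximum point $z$ of $\phi$, where $\hat\Psi\ge1/2$. Since $\hat\Psi\le1.2$, iteration gives

$$E\big[e^{\gamma_+\hat r_n};\mathcal E_n\big]\ge0.4\qquad\text{for all }n. \tag{26}$$

Here $\mathcal E_n$ is the event that, for each $j<n$, $\phi(z_{j+1})\ge b\varepsilon$ and $\omega_j$ is short at $z_{j+1}$.

For $\omega\in\mathcal E_n$, consider the path of the Helfand moment that ends at $Lz$. Its $j$th excursion lies within $K+L\phi(z_{j+1})/(2\kappa)$ of $Lz_{j+1}$. The latter point is at distance at least $L\phi(z_{j+1})/\kappa$ from the complement of $L\Omega$. The path thus stays inside $L\Omega$ with a margin of at least $b/(2\kappa)-K$. For large $b$, this margin exceeds the size of a lattice cell, and Eq. (7) gives

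$$m\big(\mathcal E_n\cap\{r_n\ge t+r_0\}\big)\le C\,P_{L\Omega}(t).$$

If $\gamma(L\Omega)$ exceeded $\gamma_+$, this bound and $r_n\ge nr_0$ would make the left side of Eq. (26) tend to zero. Hence

$$\gamma(L\Omega)\le\zeta\,(\Lambda+A'\varepsilon). \tag{27}$$

### E. Transport coefficients

**Theorem 2.** *Assume (H1)–(H4), and let $\Omega$ be star-shaped. As $L\to\infty$, each of $\gamma(L\Omega)$, $\bar\gamma(L\Omega)$, and $\mathcal I(L\bar\Omega)$ equals $\zeta[\Lambda+o(1)]$. If the boundary is smooth, each equals $\zeta[\Lambda+O(\varepsilon)]$.*

*Proof.* For smooth $\Omega$ there is a constant $C'$ such that $s\Omega\subset\{\phi>2b\varepsilon\}$ with $s=1-C'\varepsilon$. Replacing $L$ by $sL$ changes $\zeta$ by a factor $1+O(\varepsilon)$. Equations (25) and (27) then give the claim for $\gamma$.

For general $\Omega$ and fixed $s<1$, choose a smooth connected domain $\Omega'$ with $s\bar\Omega\subset\Omega'\subset\Omega$. Its eigenvalue lies between $\Lambda$ and $s^{-2}\Lambda$. Applied to $\Omega'$, Eqs. (25) and (27) place the limit points of $\gamma(L\Omega)/\zeta$ between $s^2\Lambda$ and $s^{-2}\Lambda$. Let $s\to1$.

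In both cases $\gamma(L\Omega)<c_{L\Omega}$ for large $L$. Equation (13), with $L_1=L-1$ and $L_2=L+1$, transfers the estimates to $\bar\gamma$ and $\mathcal I$. ∎

Theorems 1 and 2 prove Eq. (3). For one Helfand moment in case (N), the interval $\Omega=(-\frac12,\frac12)$ has $\Lambda=\pi^2\alpha$. For all large $L$ outside a countable set, we obtain

$$\alpha=(L/\pi)^2\,\big[\lambda^+(\nu)-h_{\rm KS}(\nu)\big]+O(1/L). \tag{28}$$

## V. LORENTZ GASES AND OTHER SYSTEMS

### A. The periodic Lorentz gas

A particle moves at unit speed among periodic, disjoint, convex scatterers in the plane, with $C^3$ boundaries of positive curvature. Let $T$ be the collision map, $\mu_0$ its invariant probability, and $\tau$ the free flight time, with mean $\bar\tau$. The Helfand moment is the displacement.

We use the construction of Young for finite horizon [11] and of Chernov for infinite horizon [15]. It provides a set with hyperbolic product structure, divided into strips indexed by $a\in\mathcal A$. The strip $a$ returns after $R_0(a)$ collisions and then crosses the set completely. Points of one strip meet the same scatterers until they return. Distances contract exponentially forward along stable curves and backward along unstable ones, and the unstable Jacobian has Hölder distortion. The time $R_0$ has exponential tails, and $\mu_0$ is the measure generated by the resulting tower.

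The product structure defines $\mathbf X_\omega$, and the distortion bounds give (H2), with $u$ the curvature of the unstable front. If two sequences agree for $|j|\le k$, the distances between their corresponding collision points along the excursion sum to $O(\theta^k)$. This gives (H3).

The tower projects to phase space in a countable-to-one way, which preserves entropy [6,16]. A trapped orbit has bounded flights and is determined by its sequence of scatterers, so its invariant measures have finite entropy. This gives (H1).

Any part of an excursion consists of at most $R_0$ straight segments, so we may take $R=R_0$ in (H4). Time reversal gives $Eg=0$.

For finite horizon, $\rho\le CR_0$, and $\mathsf D$ is positive definite [17]. Case (N) therefore holds. The same verification applies, with $R=CR_0$, to any centered bounded current that is Hölder continuous along the flights and has $\mathsf D>0$.

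### B. Infinite horizon

Suppose that there are at least two nonparallel corridors. Modulo translations, there are finitely many corridors, with widths $d_i$ and primitive period vectors $\mathbf w_i$. Let $|Q|$ be the free area of a cell. We show that case (A) holds with

$$\mathsf D=\frac1{\pi|Q|}\sum_i\frac{d_i^2}{|\mathbf w_i|}\,\mathbf w_i\otimes\mathbf w_i . \tag{29}$$

#### 1. Known properties of long flights

We need two facts. The first is geometric [18–20]. We have $\mu_0(\tau>t)=O(t^{-2})$. A long flight follows a corridor, with a velocity $\mathbf v$ that makes an angle $O(1/\tau)$ with it. The time $\tau^+$ to the next collision satisfies

$$\mu(\tau^+>t,\ \text{along corridor }i)=\frac{d_i^2|\mathbf w_i|}{\pi|Q|\,t}+O(t^{-2}). \tag{30}$$

The main term is the area $d_i|\mathbf w_i|$ times two angular windows of size $d_i/t$, divided by $2\pi|Q|$.

The second fact is that long flights rarely cluster. For every $b$, and for $1\le|j|\le b\ln k$,

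$$\mu_0\big(k\le\tau<k+1,\ \tau\circ T^j>k^{5/6}\big)\le C_b\,k^{-3-2/45}. \tag{31}$$

This follows from Lemma 16 of Szász and Varjú [19], in the form quoted in Section 3 of [21]. There it is stated for lattice displacements and with the smaller threshold $k^{4/5}$.

#### 2. One flight dominates each excursion

Let $\tau_i$ and $\mathbf v_i$, $0\le i<R$, be the flight times and velocities in an excursion. The tower satisfies $E\sum_{i<R}F\circ T^i=ER\int F\,d\mu_0$. We claim that

$$E\sum_{i\ne j}\tau_i\tau_j<\infty . \tag{32}$$

It suffices to consider pairs with $\tau_j\le\tau_i$ and $k=\lfloor\tau_i\rfloor\ge2$. They fall into three classes.

- Pairs with $\tau_j\le k^{5/6}$ contribute at most $E\sum_iR\,\tau_i^{11/6}$. This is finite by Hölder's inequality, since $\tau$ has all moments of order less than two.
- Pairs with $R>b\ln k$ contribute at most $4E[R^2e^{2R/b}]$, which is finite for large $b$.
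- By Eq. (31), the remaining pairs contribute at most $C\sum_kk^2(\ln k)\,k^{-3-2/45}$, which is finite.

This proves Eq. (32). Put $r'=r-\max_i\tau_i$. Since $rr'\le\sum_{i\ne j}\tau_i\tau_j$, we have $E[rr']<\infty$. Therefore

$$m(r>t)\le ER\;\mu_0(\tau>t/2)+4t^{-2}E[r'^2]=O(t^{-2}).$$

The same bound holds for $\rho$, because $\rho\le r+K$.

Now let $\Pi_t$ be the projection onto the disk of radius $t$, and put $\Xi_t(z)=\Pi_tz\otimes\Pi_tz$. The tail bound gives $E[g\otimes g;\rho\le t]=E\,\Xi_t(g)+O(1)$. Since $\Pi_t$ is a contraction, comparison with the longest flight gives

$$\Big|\Xi_t(g)-\sum_i\Xi_t(\tau_i\mathbf v_i)\Big|\le3rr' .$$

Using $\bar r=\bar\tau\,ER$ and Eq. (30), we find

$$\frac{E\,\Xi_t(g)}{2\bar r}=\int\frac{\min(\tau,t)^2}{2\bar\tau}\,\mathbf v\otimes\mathbf v\,d\mu_0+O(1)=\int_{\tau^+\le t}\tau^+\,\mathbf v\otimes\mathbf v\,d\mu+O(1)=\mathsf D\ln t+O(1).$$

This completes the verification of (A).

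#### 3. The escape rate

Consider disks of radius $a$ on the unit square lattice, with $\sqrt2/4<a<1/2$. For an absorbing circle of radius $L$, Theorem 2 gives

$$\gamma=j_0^2\,\frac{(1-2a)^2}{\pi(1-\pi a^2)}\,\frac{\ln L}{L^2}+O(L^{-2}), \tag{33}$$

where $j_0$ is the first zero of the Bessel function $J_0$. The matrix (29) is the known superdiffusion matrix, for which the mean square displacement is $2\mathsf D\,t\ln t$ [8]. Inserting that displacement into the diffusion equation at $t\sim L^2$ would give twice the true rate.

For a slab of width $L$ with normal $\mathbf n$, we take the component of the displacement along $\mathbf n$. If no corridor is parallel to the slab, each part of a flight lasts at most $C(1+|\mathbf n\cdot\text{its displacement}|)$. The hypotheses then persist with $R=CR_0$, and

$$\gamma=\pi^2\,(\mathbf n\cdot\mathsf D\mathbf n)\,L^{-2}\ln L+O(L^{-2}).$$

The limit in Eq. (2) is therefore infinite. If a corridor is parallel to the slab and contained in it, Eq. (30) gives $P_B(t)\ge c/t$, so that $\gamma=0$.

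### C. Smooth hyperbolic systems

Let $\Phi^t$ be a $C^2$ Anosov flow of any dimension that preserves a smooth probability. Let $G_t$ be the time integral of a centered Hölder current with $\mathsf D>0$.

The flow is a finite-to-one factor of a suspension over a finite Markov shift, and $\mu$ comes from the Gibbs measure of the unstable Jacobian [4,22]. Take as $\mathcal A$ the words of first return to one fixed symbol. Their lengths have exponential tails, so (H1)–(H4) hold in case (N).

### D. A lattice model and the optimality of the results

Take two equally likely symbols and $r=1$, and let $G$ change linearly by $\pm1$ in each excursion. Let the fiber be $\mathbb R$. This is the simple random walk, with $\alpha=1/2$. An open window of width $L$ contains up to $\lceil L\rceil$ accessible sites, so

$$\gamma=-\ln\cos\frac{\pi}{\lceil L\rceil+1}=\frac{\pi^2}{2L^2}-\frac{\pi^2(\lceil L\rceil+1-L)}{L^3}+O(L^{-4}).$$

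The error in the first line of Eq. (3) is thus of the optimal order, and its coefficient need not converge. At integer $L$, the closed window contains one more site, and $\mathcal I(\bar B)<\gamma(B)$. The exceptional values of $L$ cannot be removed from Eq. (14).

## VI. RELATIONSHIPS TO OTHER WORK

### A. Variational principles for open systems

The closest predecessor of Theorem 1 is the work of Demers, Wright, and Young [6]. They use towers adapted to the hole and a spectral gap for the open system, and they verify these conditions for billiard maps with small holes. Demers treated small holes with infinite horizon [23]. Those methods give more information on the limiting measure than ours. Here one tower of the closed system serves for every $L$, the time is continuous, and the boundary need not respect the coding.

Lemma 1 follows the argument of Young [5]. Demers and Wright [24] obtained a variational principle for large holes in Anosov maps under generic conditions, and our exclusion of countably many sizes is in the same spirit. Lemma 2 combines the empirical-measure method of large deviations [12] with the idea of entropy at infinity for countable shifts [25].

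### B. Hydrodynamic limits

The first line of Eq. (3) was predicted in [1–3] and tested numerically by Gaspard and Baras [26]. Dolgopyat and Nándori [27] derived the heat equation with absorbing boundaries for the finite-horizon Lorentz gas. That limit concerns times of order $L^2$, whereas the repeller is defined by $t\to\infty$ at fixed $L$. For independent increments, the leading asymptotics of confinement go back to Mogul'skii [28].

The term $W$ in our comparison functions is an instance of the perturbed test function method [29]. The boundary term $U$ is what yields the error bounds in both regimes. The logarithmic central limit theorem for infinite horizon is due to Bleher [18], Szász and Varjú [19], and Chernov and Dolgopyat [30]. To our knowledge, the second line of Eq. (3) is new.

## VII. CONCLUSION

We have proved the chain of relations that leads from the surviving trajectories to the Lyapunov exponents and entropy of the repeller, and from these to the transport coefficients. For normal transport, the relative finite-size error is $O(1/L)$. For the infinite-horizon Lorentz gas, the escape-rate formula remains valid but the rate acquires a factor $\ln L$. This answers the question of size dependence raised in [8], for bounded regions with two independent corridor directions and for slabs.

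Several limitations remain. The number of particles is fixed, so the thermodynamic limit of GD is not addressed. We know of no verification of our hypotheses for three or more hard spheres. The recent proof of diffusion in the three-dimensional Lorentz gas [31] does not construct a tower, so that model is not yet covered either. Finally, the minimum in Eq. (14) is taken over coded measures, and although every limit point of $\nu_t$ attains it, we have not shown that the limit point is unique.
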